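# A short proof of the Kim–Koberda–Rivas theorem on free products acting on the interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Koberda and Rivas proved that if $G$ and $H$ are non-solvable groups and $\tau>0$, then $(G\times H)*\mathbb Z$ has no faithful $C^{1,\tau}$ action on a compact interval. We give a short, elementary, self-contained proof, which also improves their quantitative bound. It includes a new proof of the $abt$-lemma of Kim and Koberda for the interval.

## 1. Introduction

Let $I$ be a compact interval. For $0<\tau\le 1$, let $\mathrm{Diff}^{1,\tau}_+(I)$ be the group of increasing $C^1$ diffeomorphisms of $I$ with $\tau$-Hölder derivative. The derived series of a group $G$ is $G^{(0)}=G$, $G^{(j+1)}=[G^{(j)},G^{(j)}]$.

### Previous results

Kim, Koberda and Rivas [KKR1, Theorem 1.1] proved that $(G\times H)*\mathbb Z$ does not embed in $\mathrm{Diff}^{1,\tau}_+(I)$ if
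$$G^{(k)}\neq1,\qquad H^{(k)}\ne1,\qquad k\ge3,\qquad \tau(1+\tau)^{k-2}\ge1 .$$
In particular, $(F_2\times F_2)*\mathbb Z$ has no faithful $C^{1,\tau}$ action on $I$ for any $\tau>0$. Their proof uses:

- the structure theory of Conradian actions, including invariant Radon measures;
- a Centralizer–Conradian Lemma, proved by ping-pong and a random walk estimate;
- an obstruction called a $(k,u)$-nesting, which builds on work of Navas [Na];
- the $abt$-lemma [KK1], whose proof uses the two-jumps lemma, estimates on supports of commutators, and lamplighter subgroups.

The extension to the circle in [KKR2] relies on the same lemmas. The monograph [KK2] gives an account of the subject. I know of no proof along different lines.

### Results

**Theorem A.** *Let $k\ge1$ and $0<\tau\le1$ satisfy $\tau(1+\tau)^{k-1}\ge1$. If $G$ and $H$ are groups with $G^{(k)}\ne1$ and $H^{(k)}\neq1$, then $(G\times H)*\mathbb Z$ does not embed in $\mathrm{Diff}^{1,\tau}_+(I)$.*

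This contains [KKR1, Theorem 1.1(1)], with $k-1$ in place of $k-2$. For $k=3$, the threshold for $\tau$ drops from about $0.618$ to about $0.466$.

**Corollary B.** *Let $G$ and $H$ be non-solvable groups.*

1. *There is no $\tau>0$ for which $(G\times H)*\mathbb Z$ embeds in $\mathrm{Diff}^{1,\tau}_+(I)$.*
2. *If $G$ and $H$ are finitely generated, or merely each contain a finitely generated non-solvable subgroup, then $(G\times H)*\mathbb Z$ does not embed in $\bigcup_{\tau>0}\mathrm{Diff}^{1,\tau}_+(I)$.*

This is [KKR1, Theorem 1.1(2)], with one necessary clarification. That statement is printed for the union, with no finiteness hypothesis. However, the proof there treats finitely generated groups, and the authors restate the result in [KKR2] in the form (1). The appendix shows that (2) is false if the finiteness hypothesis is dropped. The appendix is not used in the rest of the paper.

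### What is new in the proof

There are three simplifications.

- **Centralizers (§2).** Thurston's stability argument, run in a logarithmic coordinate, directly produces the nested intervals needed for the estimates of Navas and Kopell. This replaces Conradian actions and invariant measures.
- **Commuting groups (§3).** Among finitely many generators, we choose one whose support has the longest component through a given point. This replaces the Centralizer–Conradian Lemma and the random walks.
- **The $abt$-lemma (§4).** One mean value estimate shows that an explicit double commutator is the identity near every global fixed point. This replaces the two-jumps lemma and the estimates on supports.

Besides calculus, we use only normal forms in free products and the fact that two non-commuting elements of a free group are a free basis of the subgroup they generate.

**Notation.** We write $[f,g]=fgf^{-1}g^{-1}$ and $\operatorname{supp}f=\{x: fx\ne x\}$. The $\tau$-Hölder constant of a function $\phi$ is $[\phi]_\tau$. If $f$ moves $x$, then $J(f,x)$ is the component of $\operatorname{supp}f$ containing $x$. It is an $f$-invariant open interval, equal to the convex hull of $\{f^mx:m\in\mathbb Z\}$.

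## 2. The centralizer of a contraction

In this section $c$ is an increasing diffeomorphism of $[0,1]$ with no fixed point in $(0,1)$. Replacing $c$ by $c^{-1}$ if necessary, we assume that $c^nx\to0$ as $n\to+\infty$, for all $x\in(0,1)$.

The first lemma adapts Thurston's argument [Th]. Ratios of displacements were also used to study $C^1$ centralizers by Bonatti and Farinelli [BF].

**Lemma 1.** *Let $K\le\mathrm{Diff}^1_+([0,1])$ commute with $c$, and let $g\in[K,K]$ move $x$. Then some $f\in K$ satisfies $fx>x$ and $J(g,x)\subset(f^{-1}x,fx)$.*

*Proof.* Choose a finite set $S=S^{-1}\subset K$ such that $g$ lies in the commutator subgroup of $\langle S\rangle$. Choose $f\in S$ with $fx$ maximal. Some element of $S$ moves $x$, so $fx>x$. Put
$$x_n=c^nx,\qquad d_n(u)=\log u(x_n)-\log x_n\qquad(u\in K).$$
Since $ux_n=c^n(ux)$, we have $d_n(f)>0$ and $d_n(s)\le d_n(f)$ for all $s\in S$.

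For $u,v\in K$, Cauchy's mean value theorem gives
$$d_n(uv)-d_n(u)=\frac{\xi\,u'(\xi)}{u(\xi)}\,d_n(v)$$
for some $\xi$ between $x_n$ and $vx_n$. As $n\to\infty$ we have $\xi\to0$, so the fraction tends to $1$. Hence the ratios $r_n(u)=d_n(u)/d_n(f)$ satisfy
$$r_n(uv)=r_n(u)+(1+o(1))\,r_n(v).\tag{1}$$

For $s\in S$ we have $r_n(s^{\pm1})\le1$, so (1) with $u=s^{-1}$ and $v=s$ shows that $r_n(s)$ is bounded. By (1) again, $r_n(u)$ is bounded for each $u\in\langle S\rangle$, and $u\mapsto(r_n(u))_n$ is a homomorphism from $\langle S\rangle$ to the additive group of bounded sequences modulo null sequences.

That group is abelian, so $r_n(g^m)\to0$ for every $m\in\mathbb Z$, whereas $r_n(f^{\pm1})\to\pm1$. Thus, for each $m$ and all large $n$,
$$f^{-1}x_n<g^mx_n<fx_n .$$
Applying $c^{-n}$ gives $f^{-1}x<g^mx<fx$. ∎

The next proposition is known with $k-2$ in place of $k-1$; see [KKR2, §2]. Estimate (2) below follows Navas [Na], and the last step is Kopell's argument [Ko].

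**Proposition 2.** *Suppose that $c\in\mathrm{Diff}^{1,\tau}_+([0,1])$ and that $Z\le \mathrm{Diff}^{1,\tau}_+([0,1])$ commutes with $c$. If $k\geq 1$ and $\tau(1+\tau)^{k-1}\ge1$, then $Z^{(k)}=1$.*

*Proof.* Suppose that $g_k\in Z^{(k)}$ moves a point $x$, and put $x_n=c^nx$. Applying Lemma 1 successively to $Z^{(k-1)},\dots,Z^{(0)}$, we get elements $g_j\in Z^{(j)}$ moving $x$ such that
$$J_j:=J(g_j,x)\subset(g_{j-1}^{-1}x,\;g_{j-1}x)\qquad(1\le j\le k).$$
In particular, $J_1$ is covered by finitely many intervals $[x_{i+1},x_i]$ with $i\in\mathbb Z$. Hence $\sum_{n\ge0}|c^nJ_1|<\infty$.

Let $1\le j<k$, and put $f=g_j$ and $E=c^nJ_j$. Since $f$ fixes the endpoints of $E$, its derivative equals $1$ somewhere in $E$. Therefore $|f'-1|\le[f']_\tau|E|^\tau$ on $E$, and $f$ moves each point of $E$ by at most $[f']_\tau|E|^{1+\tau}$. As $c^nJ_{j+1}\subset(f^{-1}x_n,fx_n)\subset E$, we obtain
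$$|c^nJ_{j+1}|\le2[g_j']_\tau\,|c^nJ_j|^{1+\tau}.\tag{2}$$
Iterating (2) gives a constant $C$ such that
$$\sum_{n\ge0}|c^nJ_k|^\tau\le C\sum_{n\ge0}|c^nJ_1|^{\tau(1+\tau)^{k-1}}\le C\sum_{n\ge0}|c^nJ_1|<\infty .$$
By the chain rule, for all $y,z\in J_k$ and $n\ge0$,
$$\left|\log\frac{(c^n)'(y)}{(c^n)'(z)}\right|\le[\log c']_\tau\sum_{i\ge0}|c^iJ_k|^\tau=:M<\infty .$$

Put $g=g_k$. It is a product of commutators, so $g'(0)=1$. Differentiating $c^ng^m=g^mc^n$ at $y\in J_k$ gives
$$(g^m)'(y)=\frac{(c^n)'(y)}{(c^n)'(g^my)}\,(g^m)'(c^ny)\ge e^{-M}(g^m)'(c^ny).$$
Letting $n\to\infty$, we find $(g^m)'\ge e^{-M}$ on $J_k$. So $|g^{m+1}x-g^mx|\ge e^{-M}|gx-x|>0$ for all $m$. This is impossible, since the sequence $g^mx$ is monotone and bounded. ∎

## 3. Commuting groups

**Proposition 3.** *Let $k\geq 1$ and $\tau(1+\tau)^{k-1}\ge1$. Let $G,H\le\mathrm{Diff}^{1,\tau}_+(I)$ commute with each other. Then any $g\in G^{(k)}$ and $h\in H^{(k)}$ have disjoint supports.*

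*Proof.* Suppose that $g$ and $h$ both move $x$. Choose finite sets $S\subset G$ and $T\subset H$ with $g\in\langle S\rangle^{(k)}$ and $h\in\langle T\rangle^{(k)}$. Among the elements of $S\cup T$ that move $x$, choose $c$ so that $J=J(c,x)$ is longest. By symmetry we may assume that $c\in T$.

Each $s\in S$ commutes with $c$, so it permutes the components of $\operatorname{supp}c$. If $sJ\ne J$, then $sJ\cap J=\varnothing$. Being increasing, $s$ then moves every point of $\overline J$, so $J(s,x)$ is longer than $J$. This contradicts the choice of $c$.

Hence $\langle S\rangle$ preserves $J$. Proposition 2, applied on $\overline J$, shows that $g$ is the identity on $J$. This contradicts $gx\ne x$. ∎

## 4. The $abt$-lemma

The following result is due to Kim and Koberda [KK1]. The new part of the proof is Step 1. Step 2 is the commutator trick of Brin and Squier [BS], which is also used in [KK1].

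**Proposition 4.** *Let $a,b,t\in\mathrm{Diff}^1_+(I)$, where $a$ and $b$ have disjoint supports and hence commute. Then the homomorphism $\mathbb Z^2*\mathbb Z\to\mathrm{Diff}^1_+(I)$ sending the standard generators to $a,b,t$ is not injective.*

*Proof.* Suppose it is injective. Let $\Gamma=\langle a,b,t\rangle$, and let $F$ be the set of points fixed by all of $\Gamma$. Let $N$ be the normal subgroup of $\Gamma$ consisting of the elements that are the identity on a neighbourhood of $F$ in $I$.

**Step 1: $N\neq1$.** Put $\bar a=tat^{-1}$ and $\bar b=tbt^{-1}$. Call $a$ and $b$ *partners*, and likewise $\bar a$ and $\bar b$. Partners have disjoint supports. Consider the word of length $16$
$$w=\big[[a,\bar a],[b,\bar b]\big]
=a\,\bar a\,a^{-1}\bar a^{-1}\,b\,\bar b\,b^{-1}\,(\bar b^{-1}\bar a)\,a\,\bar a^{-1}a^{-1}\,\bar b\,b\,\bar b^{-1}b^{-1}.$$
It alternates between nontrivial elements of $\langle a,b\rangle$ and of $t\langle a,b\rangle t^{-1}$, so $w\ne1$. We show that $w\in N$.

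For $x\in I$, let $x=y_0,y_1,\dots,y_{16}=wx$ be the points obtained by applying the letters of $w$ one at a time. The word $w$ becomes trivial if any one of $a,b,\bar a,\bar b$ is replaced by $1$. Therefore:

> If one of the maps $a,b,\bar a,\bar b$ fixes all the points $y_i$, then $wx=x$.

Fix $p\in F$. We check this condition for all $x$ near $p$. Note that every $y_i$ tends to $p$ as $x\to p$.

Suppose first that one of the four maps has derivative different from $1$ at $p$. It moves all nearby points other than $p$. Its partner is therefore the identity near $p$, and the condition holds.

Otherwise, choose an interval $U$, a neighbourhood of $p$ in $I$, on which $|s'-1|\le2^{-16}$ for all $s\in S=\{a,b,\bar a,\bar b\}^{\pm1}$. Take $x$ so close to $p$ that all $y_i$ lie in $U$, and put $\delta=\max_{s\in S}|sx-x|$. If $\delta=0$, then all $y_i$ equal $x$ and the condition holds. Assume $\delta>0$. By the mean value theorem,
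$$\big|(sy_i-y_i)-(sx-x)\big|\le2^{-16}|y_i-x|\qquad(s\in S).\tag{3}$$
Hence $|y_{i+1}-x|\le2|y_i-x|+\delta$, and so $|y_i-x|\le(2^i-1)\delta$. The right side of (3) is thus less than $\delta$. It follows that an element $s\in S$ with $|sx-x|=\delta$ moves every $y_i$. So one of the four maps moves every $y_i$, and its partner fixes them all. This proves that $w\in N$.

**Step 2: there are $u,g\in\Gamma$ with $[u,g]\ne1$ and $[u,gug^{-1}]=1$.** The components of $I\setminus F$ are $\Gamma$-invariant open intervals. The support of an element of $N$ lies in a compact subset of $I\setminus F$, so it meets only finitely many components. Choose $u\in N\setminus\{1\}$ whose support meets as few components as possible, and let $J$ be one of them. Then $J\cap\operatorname{supp}u\subset[y,z]$ for some $y,z\in J$.

The supremum of the orbit $\Gamma y$ is fixed by $\Gamma$, so it is the right endpoint of $J$. Choose $g\in\Gamma$ with $gy>z$. On $J$, the maps $u$ and $gug^{-1}$ have disjoint nonempty supports. In particular, $[u,g]\neq1$.

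The element $[u,gug^{-1}]\in N$ is the identity on $J$, and also on every component on which $u$ is the identity. By the choice of $u$, it is trivial.

**Step 3: $\mathbb Z^2*\mathbb Z$ contains no such pair.** Map $\Gamma$ to the free group on $\alpha,\theta$ by
$$\pi(a)=\alpha,\qquad\pi(b)=\alpha^m,\qquad\pi(t)=\theta .$$
For large $m$, no syllable in the normal form of $[u,g]$ is sent to $1$, so $\pi([u,g])\ne1$. Then $\pi(u)$ and $\pi(g)$ do not commute, so they are a free basis of the subgroup they generate. This contradicts $[u,gug^{-1}]=1$. ∎

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Suppose that $(G\times H)*\langle t\rangle\le\mathrm{Diff}^{1,\tau}_+(I)$, with $t$ of infinite order. Choose nontrivial elements $a\in G^{(k)}$ and $b\in H^{(k)}$. Nontrivial increasing homeomorphisms have infinite order, so $\langle a,b\rangle\cong\mathbb Z^2$, and $\langle a,b,t\rangle=\langle a,b\rangle*\langle t\rangle$. By Proposition 3, $a$ and $b$ have disjoint supports. This contradicts Proposition 4. ∎

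*Proof of Corollary B.* For (1), apply Theorem A with $k$ large. For (2), pass to finitely generated non-solvable subgroups of $G$ and $H$. Every finitely generated subgroup of $\bigcup_{\tau>0}\mathrm{Diff}^{1,\tau}_+(I)$ lies in a single group $\mathrm{Diff}^{1,\tau}_+(I)$, so (1) applies. ∎

## Appendix. Corollary B(2) needs a finiteness hypothesis

**Proposition C.** *There are countable non-solvable groups $G$ and $H$ such that $(G\times H)*\mathbb Z$ embeds in $\bigcup_{\tau>0}\mathrm{Diff}^{1,\tau}_+(I)$.*

The construction combines Yoccoz's equivariant family of diffeomorphisms [Yo], interval lengths of the kind used in [DKN] and [KN], and a Baire argument as in [Gh].

*Proof.* For $n\ge2$, let $N_n$ be the group of upper unitriangular $n\times n$ integer matrices. We use the standard facts that $N_n$ is finitely generated, left-orderable and of polynomial growth, and that its derived length tends to infinity with $n$.

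Put $A=\bigoplus_{n\ge2}N_n$. Then $A=G\times H$, where $G$ and $H$ are the sums over even and odd $n$. Both are non-solvable. Give $A$ the lexicographic left-invariant order.

**Lengths.** Fix a finite symmetric generating set of each $N_n$, with word length $|\cdot|$. Choose $d_n\geq 1$ such that the ball of radius $r$ in $N_n$ has at most $(2r)^{d_n}$ elements for all real $r\ge1/2$. Put $p_n=2^nd_n$ and
$$L(v)=1+\sum_{n\ge2}(2|v_n|)^{p_n}\qquad(v=(v_n)\in A).$$
For $R\geq1$, at most $\prod_{n\ge2}R^{d_n/p_n}=R^{1/2}$ elements $v$ satisfy $L(v)\le R$. Hence $\sum_v1/L(v)<\infty$.

Let $g$ be a generator of $N_n$, and put $\tau=1/p_n$, $L=L(v)$ and $M=L(gv)$. Below, the constants $C_i$ do not depend on $v$. Since $2|v_n|\le L^\tau$ and $L\ge 1$,
$$|M-L|\le2p_n(2|v_n|+2)^{p_n-1}\le C_1L^{1-\tau}.\tag{4}$$
The same holds with $L$ and $M$ exchanged, so $M/L$ and $L/M$ are bounded independently of $v$.

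**The action of $A$.** Take $I=[0,\sum_v\pi/L(v)]$. Let $I_v$ be the open interval of length $\pi/L(v)$ with left endpoint $\sum_{u<v}\pi/L(u)$. These intervals are disjoint. Their union $\Omega$ has full measure in $I$, so it is dense.

Let $\varphi_v:\mathbb R\to I_v$ be the diffeomorphism with $\varphi_v'(y)=1/(y^2+L(v)^2)$. Letting $g\in A$ act on $I_v$ by $\varphi_{gv}\varphi_v^{-1}$ defines a free action of $A$ on $\Omega$. For a generator $g$ as above, at the point $\varphi_v(y)$ we have
$$g'=\frac{y^2+L^2}{y^2+M^2},\qquad g''=\frac{y^2+L^2}{y^2+M^2}\cdot\frac{2y}{y^2+M^2}\cdot(M^2-L^2).$$
Since $2|y|/(y^2+M^2)\le1/M$, estimate (4) gives $|g''|\le C_2|I_v|^{\tau-1}$ on $I_v$. So $g'$ is $\tau$-Hölder on $I_v$ with constant $C_2$. It also tends to $1$ at both ends of $I_v$. Extending $g'$ by $1$ outside $\Omega$ therefore gives a positive $\tau$-Hölder function $\gamma$ on $I$.

The map $x\mapsto\int_0^x\gamma$ sends the left endpoint of $I_v$ to $\sum_{u<v}|I_{gu}|$, which is the left endpoint of $I_{gv}$. It is thus a $C^{1,\tau}$ diffeomorphism of $I$ extending $g$. Since $\Omega$ is dense, these extensions define an embedding of $A$ in $\bigcup_{\tau>0}\mathrm{Diff}^{1,\tau}_+(I)$. Every nontrivial element of $A$ moves every point of $\Omega$.

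**The free factor.** Let $X$ be the Baire space $\mathrm{Diff}^2_+(I)$, with the $C^2$ topology. For $w\in A*\langle t\rangle$ and $f\in X$, let $w_f$ be the diffeomorphism obtained by substituting $f$ for $t$. We claim that for $w\neq1$ the open set
$$U_w=\{(f,x)\in X\times\operatorname{int}I: w_f(x)\ne x\}$$
is dense.

Write $w=s_m\cdots s_1$ with $s_i\in A\cup\{t^{\pm1}\}$ and $m$ minimal, and induct on $m$. The claim is clear if $w\in A$, so assume $w\notin A$. By the induction hypothesis for the proper subwords of $w$, every nonempty open set contains a pair $(f,x)$ for which the points
$$x_i=(s_i\cdots s_1)_f(x)\qquad(0\le i<m)$$
are distinct. If $w_f(x)\neq x$, we are done.

Otherwise, let $j$ be the largest index with $s_j=t^{\pm1}$. We may assume $s_j=t$; in the other case we perturb $f^{-1}$ instead of $f$. By minimality, $s_{j-1}\ne t^{-1}$ if $j>1$. So the first $j-1$ steps use only values of $f$ at the points $x_0,\dots,x_{j-2}$. A suitable small perturbation of $f$, supported near $x_{j-1}$, therefore keeps $x_0,\dots,x_{j-1}$ and changes $f(x_{j-1})$. It then changes $w_f(x)$, which proves the claim.

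The projection of each $U_w$ to $X$ is open and dense. By Baire's theorem, some $f$ lies in all of these countably many projections. For this $f$, the homomorphism $w\mapsto w_f$ is the required embedding. ∎

## References

[BF] C. Bonatti and É. Farinelli, *Centralizers of $C^1$-contractions of the half line*, Groups Geom. Dyn. 9 (2015); arXiv:1312.7418.

[BS] M. Brin and C. Squier, *Groups of piecewise linear homeomorphisms of the real line*, Invent. Math. 79 (1985).

[DKN] B. Deroin, V. Kleptsyn and A. Navas, *Sur la dynamique unidimensionnelle en régularité intermédiaire*, Acta Math. 199 (2007).

[Gh] É. Ghys, *Groups acting on the circle*, Enseign. Math. 47 (2001).

[KK1] S. Kim and T. Koberda, *Free products and the algebraic structure of diffeomorphism groups*, J. Topol. 11 (2018); arXiv:1707.06115.

[KK2] S. Kim and T. Koberda, *Structure and Regularity of Group Actions on One-Manifolds*, Springer, 2021; arXiv:2106.15532.

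[KKR1] S. Kim, T. Koberda and C. Rivas, *Direct products, overlapping actions, and critical regularity*, J. Mod. Dyn. 17 (2021); arXiv:2010.05722.

[KKR2] S. Kim, T. Koberda and C. Rivas, *Virtual critical regularity of mapping class group actions on the circle*, arXiv:2104.15073.

[KN] V. Kleptsyn and A. Navas, *A Denjoy theorem for commuting circle diffeomorphisms with mixed Hölder derivatives*, arXiv:0704.1006.

[Ko] N. Kopell, *Commuting diffeomorphisms*, in Global Analysis, Proc. Sympos. Pure Math. 14, Amer. Math. Soc., 1970.

[Na] A. Navas, *Growth of groups and diffeomorphisms of the interval*, Geom. Funct. Anal. 18 (2008); arXiv:math/0508353.

[Th] W. Thurston, *A generalization of the Reeb stability theorem*, Topology 13 (1974).

[Yo] J.-C. Yoccoz, *Centralisateurs et conjugaison différentiable des difféomorphismes du cercle*, Astérisque 231 (1995).
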